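\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THE}{Theorem}
\newtheorem{PRO}[THE]{Proposition}
\newtheorem{LEM}[THE]{Lemma}
\newtheorem{COR}[THE]{Corollary}
\newtheorem{OBS}[THE]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\anc}{\operatorname{anc}}
\newcommand{\pth}{\operatorname{path}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\one}{\mathbf{1}}

\title{ILP Parameterized by Primal Treedepth in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganian and Ordyniak proved that Integer Linear Programming (ILP) is
fixed-parameter tractable with respect to the treedepth of the primal graph
and the largest number in the constraints. Later work allowed arbitrary
right-hand sides and objectives. For instances with $N$ variables and
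constraints, treedepth $k$ and matrix entries bounded by $a$, the fastest
known algorithms take $f(k,a)\cdot N\log^{\Oh(2^k)}N$ or $f(k,a)\cdot NL$
steps, where $L$ is the bit length of the numbers.

We solve the same general problem in time $2^{\Oh((2a)^{2^k})}\cdot N$ on a
word RAM. In the arithmetic model our algorithm is strongly polynomial for
fixed $k$ and $a$, and it loses a single factor of $\log N$. The dependence on
the parameters also improves on earlier bounds, and under the Exponential Time
Hypothesis $k$ cannot be replaced by $k-6$ in it.

\medskip\noindent
\emph{Keywords:} Integer Linear Programming, treedepth, linear-time
algorithms, parameterized complexity
\end{abstract}

\section{Introduction}

Many hard problems in planning, scheduling and decision making under
uncertainty are routinely expressed as integer linear programs. It is
therefore of interest to know which programs can be solved efficiently, and
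how efficiently. We consider the problem in the following form.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Integer Linear Programming} (ILP)\\[4pt]
\begin{tabular}{lp{0.8\textwidth}}
Input: & $A\in\Z^{m\times n}$, $b\in\Z^m$ and $s\in\Z^n$.\\
Task: & Find $x\in\Z^n$ maximizing $s^Tx$ subject to $Ax\le b$, or report
that the program is infeasible or that it is unbounded.
\end{tabular}
\end{minipage}}
\end{center}

One source of tractability is the structure of the \emph{primal graph}, in
which two variables are adjacent if they share a constraint. Ganian and
Ordyniak~\cite{GO} showed that ILP is fixed-parameter tractable when
parameterized by the treedepth $k$ of this graph and the largest absolute
value $\ell$ of an entry of $A$ or $b$. They count the objective as a
constraint when forming the graph, so it may involve only $k$ variables. Their
algorithm discards duplicate subtrees of the decomposition, and it runs in
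linear time.

The restrictions on $b$ and $s$ have since been lifted, leaving only $k$ and a
bound $a$ on the entries of $A$ as parameters~\cite{KLO,EHKKLO}. In this
generality no two subtrees need be alike, and the linear running time was
lost. Write $N=n+m$. Cslovjecsek, Eisenbrand, Pilipczuk, Venzin and
Weismantel~\cite{CEPVW} use $f(k,a)\cdot N\log^{\Oh(2^k)}N$ arithmetic
operations. Hunkenschr\"oder, Kouteck\'y, Levin and Vu~\cite{HKLV} use
$f(k,a)\cdot NL$, where $L$ is the bit length of the right-hand sides and
variable bounds. They also remark that the exponent of the logarithm in the
former bound might be reducible.

\paragraph{Our contribution}
Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm that
solves ILP with arbitrary $b$ and $s$ in time
\[
2^{\Oh((2a)^{2^k})}\cdot N
\]
on a word RAM. If only arithmetic operations and comparisons are available,
the bound grows by one factor of $\log N$, so in that model the exponent of
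the logarithm drops from $\Oh(2^k)$ to $1$. The same bounds hold for linear
and mixed-integer programs (Corollary~\ref{cor:mixed}). Table~\ref{tab} gives
a comparison with earlier work.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l|l}
 & $b$ and $s$ & parameter factor & size factor\\ \hline
\cite{GO} & restricted & $f(k,\ell)$ & linear\\
\cite{KLO} & arbitrary & $f(k,a)$ & $N^{\Oh(1)}$\\
\cite{CEPVW} with \cite{KR} & arbitrary & $2^{(2a)^{k^{\Oh(k)}}}$
  & $N\log^{\Oh(2^k)}N$\\
\cite{HKLV} & arbitrary & $f(k,a)$ & $NL$\\ \hline
Thm~\ref{thm:main}, arithmetic model & arbitrary
  & $2^{\Oh((2a)^{2^k})}$ & $N\log N$\\
Thm~\ref{thm:main}, word RAM & arbitrary & $2^{\Oh((2a)^{2^k})}$ & $N$
\end{tabular}
\caption{Algorithms for ILP of primal treedepth $k$. The running time is the
product of the last two columns.}
\label{tab}
\end{table}

The best explicit parameter dependence that we know of is due to Klein and
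Reuter~\cite{KR}. It is $2^{(da)^{\Oh(d^{3t+1})}}$ for $t$ stages of total
width $d$, and both $t$ and $d$ can be as large as $k$. We lower the top
exponent from $k^{\Oh(k)}$ to $2^k$ through a short proximity proof
(Lemma~\ref{lem:prox}). A triple-exponential lower bound is known from
Hunkenschr\"oder, Klein, Kouteck\'y, Lassota and Levin~\cite{HKKLL}. We give a
version with explicit constants (Theorem~\ref{thm:lower}), which shows that
our bound is optimal up to an additive constant in $k$.

\paragraph{Related Work}
Recent papers have enlarged the tractable classes in other directions. They
allow large entries in the linking part of two-stage and $n$-fold
programs~\cite{CKLPP,ER,Lig}, or treat $4$-block programs~\cite{JOW,KLL}.
These classes are incomparable with ours. The algorithm of~\cite{HKLV} also
handles separable convex objectives given by a comparison oracle, and for
those the factor $L$ is unavoidable.

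Our overall plan is that of~\cite{CEPVW}: locate an optimum of the linear
relaxation and search its neighborhood. The logarithmic factors
in~\cite{CEPVW} come from solving the relaxation by multidimensional search
(see also~\cite{CEHRW}), and most of our work goes into replacing this step.
We draw on several known ideas.
\begin{itemize}
\item Deleting constraints that are very slack in a perturbed program goes
back to Tardos~\cite{Tar}. Proximity-based scaling is used in~\cite{HS,HKLV},
and Orlin~\cite{Orl} skips the scales at which nothing happens.
\item Medians are used to discard constraints by Megiddo~\cite{Meg}, and
bucketing by the leading bit is used by Thorup~\cite{Tho}.
\item Dynamic programming tables are maintained under updates
in~\cite{EHKKLO,HKLV}. Our grouping of sibling subtrees is an approximate
counterpart of the equivalence in~\cite{GO}.
\item That vertices have bounded denominators in our setting was shown
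in~\cite{BKO}, and dilations by a least common multiple are central
to~\cite{CKLPP,ER,Lig}. Our sensitivity and proximity proofs use the exchange
argument of Cook, Gerards, Schrijver and Tardos~\cite{CGST}.
\end{itemize}
The new ingredient is a way to carry out each scaling phase without visiting
the whole instance, so that all phases together take linear time.

\section{Preliminaries}

Throughout, $\|\cdot\|$ is the maximum norm, logarithms are binary, and
$\one_u$ is the unit vector of coordinate $u$. For basic polyhedral theory,
including Fourier--Motzkin elimination, see~\cite{Sch}.

\subsection{Integer Linear Programming}

We refer to the constraint $A_jx\le b_j$ as \emph{row} $j$. The matrix is
given as a list of its non-zero entries, and $a\ge1$ is an integer that bounds
their absolute values. The \emph{relaxation} is the same program over $\R^n$.
Our primal graph depends only on $A$. Equations and bounds on variables can be
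written as rows without changing it. A point $p$ satisfies an equation
$\alpha x=\beta$ \emph{within $\varepsilon$} if
$|\alpha p-\beta|\le\varepsilon$.

\subsection{Parameterized Complexity and Machine Models}

A problem is \emph{fixed-parameter tractable} if it can be solved in time
$f(\kappa)\cdot|I|^{\Oh(1)}$ on instances $I$ with parameter $\kappa$, for a
computable function $f$. The Exponential Time Hypothesis (ETH)~\cite{IP}
implies that \textsc{3-Sat} with $\nu$ variables cannot be solved in time
$2^{o(\nu)}$.

We use two machine models. The \emph{word RAM} has the usual instructions,
including multiplication and division, and a word can hold any one input
number or address. On this machine the leading bit of a word can be found in
constant time~\cite{FW}. In the \emph{arithmetic model} we charge one step for
an addition, subtraction or comparison of integers. We also charge one step
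for a multiplication or rounded division by an integer that is bounded in
terms of $k$ and $a$.

\subsection{Treedepth}

A \emph{treedepth decomposition} of a graph is a rooted forest on its vertices
in which the ends of every edge lie on a common root-to-leaf path. Roots have
depth $1$. The \emph{treedepth} is the least possible maximum depth.

\begin{PRO}[\cite{RRSS}]\label{pro:td}
An optimal treedepth decomposition of an $n$-vertex graph of treedepth $k$ can
be computed in time $2^{\Oh(k^2)}n$.
\end{PRO}

Zero rows can be checked and dropped, and components of the primal graph can
be solved separately. So we assume that $A$ has no zero row and that we have a
decomposition $T$ which is a tree of depth at most $k$. We attach each row to
$T$ as a new leaf below its deepest variable, and call variables and rows
\emph{nodes}. For a node $v$, let $T_v$ be its subtree and $\anc(v)$ its set
of proper ancestors. For a variable $u$, let $\pth(u)=\anc(u)\cup\{u\}$. The
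rows of $T_u$ use only variables of $T_u$ and $\anc(u)$, and no other row uses
a variable of $T_u$.

An integer matrix \emph{fits} $T$ if its entries have absolute value at most
$a$ and the support of each row lies on a root-to-leaf path. We fix the
integers
\[
Q=(2a)^{2^k},\qquad
\Delta_t=\tfrac12(2a)^{2^{k-t}}\quad(0\le t\le k),\qquad
M=\prod_{t=1}^k\lcm(1,\dots,\Delta_t).
\]
Thus $\Delta_k=a$, $\Delta_{t-1}=2\Delta_t^2$ and $\Delta_0=Q/2$. Using
$2t\le2^t$, we obtain for $1\le t\le k$
\begin{equation}\label{eq:const}
(2\Delta_t)^{2^t}=Q,\qquad (2\Delta_t+1)^t\le Q,\qquad
t\Delta_t\le Q/2,\qquad 4k\le Q.
\end{equation}
In particular, every row of $A$ has $1$-norm at most $Q/2$. Since
$\lcm(1,\dots,r)\le3^r$~\cite{Han}, we have
$M\le3^{2\Delta_1}=3^{\sqrt Q}$.

We call a quantity \emph{small} if it is $2^{\Oh(Q)}$. Examples are $M^k$ and
$Q^{\Oh(2^k)}$. From now on \emph{linear time} means time
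$2^{\Oh(Q)}\cdot N$.

\begin{OBS}\label{obs:growth}
Let $\varepsilon,e_1,\dots,e_r\ge0$ with $r\le k$. If
$e_t\le\Delta_t(\varepsilon+e_1+\dots+e_{t-1})$ for all $t$, then
$e_t\le Q\varepsilon$ for all $t$.
\end{OBS}
\begin{proof}
Adding $e_t$ multiplies the sum in parentheses by at most
$2\Delta_t=\Delta_{t-1}/\Delta_t$, and $\Delta_0/\Delta_k\le Q$.
\end{proof}

\begin{PRO}[folklore]\label{pro:dp}
Given $z\in\Z^n$ and an integer $r\le Q^{\Oh(1)}M$, ILP restricted to
$\|x-z\|\le r$ can be solved in linear time.
\end{PRO}
\begin{proof}
For each node $v$ and each of the at most $(2r+1)^k$ assignments to $\anc(v)$,
compute bottom-up the best contribution of the variables of $T_v$ to
$s^T(x-z)$, subject to the rows of $T_v$. Once a variable and its ancestors
are assigned, its children are independent.
\end{proof}

\section{Solving ILP of Bounded Treedepth in Linear Time}

This section proves the following theorem.

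\begin{THE}\label{thm:main}
ILP with primal treedepth $k$, entries of $A$ bounded by $a$ in absolute
value, and arbitrary $b$ and $s$ can be solved deterministically
\begin{enumerate}
\item in time $2^{\Oh((2a)^{2^k})}\cdot N$ on a word RAM, and
\item in $2^{\Oh((2a)^{2^k})}\cdot N\log N$ steps in the arithmetic model.
\end{enumerate}
All numbers computed have $\Oh(Q+\log N+\log(2+\|b\|+\|s\|))$ bits.
\end{THE}

We first show that it suffices to find a point near an optimum $x^*$ of the
relaxation. To find one, we go through decreasing scales $\tau$ and delete the
rows whose slack at $x^*$ is much larger than $\tau$. At the end all remaining
rows are almost tight, and $x^*$ can be approximated by solving equations.

There may be many scales, so we cannot inspect every row at each of them.
However, if the rows of a subtree almost pass through a common point, then at
the current scale their right-hand sides matter only through that point. Such
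a subtree is described by a table that does not depend on the scale, and the
tables of siblings that agree on the point can be added up. We will show that,
on average, a node needs individual attention at only a small number of
scales.

\subsection{Sensitivity and Proximity}

Let $C$ fit $T$ and consider a system $Cx\le d$ with real $d$. Attach its rows
to $T$ as above, with zero rows at the root. We apply Fourier--Motzkin
elimination bottom-up. For a variable $u$, let $S_u$ consist of the rows
attached to $u$ and the systems $S'_v$ of its variable children $v$. Let
$S'_u$ consist of the inequalities $(\alpha,\beta)\in S_u$ with $\alpha_u=0$
and of the combinations
$|\alpha'_u|(\alpha,\beta)+|\alpha_u|(\alpha',\beta')$ of members of $S_u$
with $\alpha_u\alpha'_u<0$. Induction gives two facts.
\begin{itemize}
\item[(E1)] A point on $\pth(u)$ satisfies $S_u$ if and only if it extends to
a solution of the rows of $T_u$. The same holds for points on $\anc(u)$ and
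$S'_u$.
\item[(E2)] If $u$ has depth $t$, every member of $S_u$ is a non-negative
integer combination of rows whose multipliers sum to at most $\Delta_t/a$.
Hence its coefficients have absolute value at most $\Delta_t$. The same holds
for $S'_u$ with $\Delta_{t-1}$.
\end{itemize}

The first consequence is a version of Hoffman's bound~\cite{Hof} that does not
depend on $n$.

\begin{LEM}\label{lem:hoffman}
Let $C$ fit $T$ and let $Cx\le d$ be feasible. If $y$ violates each row by at
most $\varepsilon$, then some solution $x$ has $\|x-y\|\le Q\varepsilon$.
\end{LEM}
\begin{proof}
We choose $x$ top-down. When we reach a variable $u$ of depth $t$, the values
on $\anc(u)$ satisfy $S'_u$. So the values of $u$ that satisfy $S_u$ form a
non-empty closed interval. Let $x_u$ be its point nearest to $y_u$. If
$x_u\ne y_u$, then some $(\alpha,\beta)\in S_u$ with $\alpha_u\ne0$ is tight
at $x$ and becomes violated when $x_u$ is replaced by $y_u$. By (E2),
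\[
|x_u-y_u|\le|\alpha_u||x_u-y_u|
=(\alpha y-\beta)+\sum_{w\in\anc(u)}\alpha_w(x_w-y_w)
\le\Delta_t\Bigl(\varepsilon+\sum_{w\in\anc(u)}|x_w-y_w|\Bigr).
\]
Now apply Observation~\ref{obs:growth}.
\end{proof}

\begin{LEM}\label{lem:integral}
If $C$ fits $T$ and all entries of $d$ are multiples of $M$, then every vertex
of $\{x:Cx\le d\}$ is integral.
\end{LEM}
\begin{proof}
A vertex $x$ is the only point at which its tight rows all hold with equality.
Write these equations as pairs of inequalities and run the elimination on
them. Let $u$ have depth $t$ and fix the values of $x$ on $\anc(u)$. By (E1),
$x_u$ is the only value that satisfies $S_u$, since otherwise we could change
$x$ inside $T_u$. So some $(\alpha,\beta)\in S_u$ with
$1\le|\alpha_u|\le\Delta_t$ is tight at $x$, and $M$ divides $\beta$ by (E2).
By induction on $t$, it follows that $x_u$ is an integer multiple of
$\prod_{i=t+1}^k\lcm(1,\dots,\Delta_i)$.
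\end{proof}

To break ties we will use objectives with values in $\R^r$. Such values are
always compared lexicographically.

\begin{LEM}\label{lem:sens}
Let $C$ fit $T$ and let $\eta:\R^n\to\R^r$ be linear. Suppose that $\eta$
attains a maximum subject to $Cx\le d$, and that $x'$ maximizes $\eta$ subject
to $Cx\le d'$. Then some maximizer for $d$ is at distance at most $Q\|d-d'\|$
from $x'$.
\end{LEM}
\begin{proof}
Let $x$ be a maximizer for $d$. The system $Cg\le d-Cx$, $-Cg\le d'-Cx'$ has
the solution $0$, and $x'-x$ violates it by at most $\|d-d'\|$. By
Lemma~\ref{lem:hoffman} it has a solution $g$ with
$\|x+g-x'\|\le Q\|d-d'\|$. Since $x'-g$ is feasible for $d'$, we have
$\eta(g)\ge0$. Since $x+g$ is feasible for $d$, it is a maximizer.
\end{proof}

\begin{LEM}\label{lem:prox}
Let $x^*$ be an optimum of the relaxation. If the integer program is feasible,
it has an optimum $y$ with $\|y-x^*\|\le QM$.
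\end{LEM}
\begin{proof}
Choose an integer optimum $y$ for which $h=y-x^*$ has least $1$-norm, and
suppose that $\|h\|>QM$. Let $C$ consist of the rows of $A$ and of the
identity matrix. Let $c_i$ be $C_ih$ rounded towards zero to a multiple of
$M$, and consider the polytope
\[
\{g:\ \min(0,c_i)\le C_ig\le\max(0,c_i)\text{ for all }i\}.
\]
It contains $0$, and $h$ violates its rows by less than $M$. By
Lemma~\ref{lem:hoffman} it contains a non-zero point. Hence it has a non-zero
vertex $g$, which is integral by Lemma~\ref{lem:integral}.

Each $C_ig$ lies between $0$ and $C_ih$. So $A_j(x^*+g)$ and $A_j(y-g)$ lie
between $A_jx^*$ and $A_jy$, and both $x^*+g$ and $y-g$ satisfy all rows.
Optimality of $x^*$ gives $s^Tg\le0$. Thus $y-g$ is an integer optimum with
$\|h-g\|_1<\|h\|_1$, a contradiction.
\end{proof}

\subsection{Preparing the Relaxation}

\begin{LEM}\label{lem:prep}
In linear time one can decide whether the relaxation is feasible, and whether
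there is a vector $g$ with $Ag\le0$ and $s^Tg>0$. If such a $g$ exists, there
is an integral one. If the relaxation is feasible and no such $g$ exists, then
it has an optimum of norm at most $Q\|b\|$.
\end{LEM}
\begin{proof}
For feasibility, run the elimination and keep only the smallest right-hand
side for each left-hand side. By (E2) and \eqref{eq:const}, each system then
has at most $Q$ members. If $g$ exists, it can be taken to be a vertex of
$\{g:Ag\le0,\ \|g\|\le M\}$. This vertex is integral by
Lemma~\ref{lem:integral}, so Proposition~\ref{pro:dp} decides the second
question. If no $g$ exists, then $0$ is optimal for the right-hand side $0$,
and Lemma~\ref{lem:sens} gives the last claim.
\end{proof}

Until the proof of Theorem~\ref{thm:main}, assume that the relaxation is
feasible and that no such $g$ exists. Add the rows $\pm x_u\le Q\|b\|$ for all
variables $u$. We keep the names $A$, $b$, $m$ and $N$ for the enlarged
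system, which defines a non-empty polytope. Put
\[
\eta(x)=\Bigl(s^Tx,\ \sum_{u\text{ of depth }1}x_u,\ \dots,\
\sum_{u\text{ of depth }k}x_u\Bigr).
\]
Let $x^*$ maximize $\eta$ over the polytope. Then $x^*$ is an optimum of the
original relaxation. Let $\sigma_j=b_j-A_jx^*$ be the slack of row $j$. The
algorithm does not know these numbers.

We will maintain a set $J$ of \emph{alive} rows. Initially all rows are alive,
and we only ever delete rows with $\sigma_j>0$. Deleted rows are removed
from $T$.

\begin{LEM}\label{lem:alive}
If $J$ contains all rows with $\sigma_j=0$, then the following hold.
\begin{enumerate}
\item[(a)] $x^*$ is the only maximizer of $\eta$ subject to $A_Jx\le b_J$.
\item[(b)] Every $g\ne0$ with $A_Jg\le0$ has $\eta(g)<0$. In particular, $A_J$
has trivial kernel.
\item[(c)] If $A_Jx\le b'$ is feasible, then $\eta$ attains its maximum over
this system at a vertex, and every maximizer is at distance at most
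$Q\|b'-b_J\|$ from $x^*$.
\end{enumerate}
\end{LEM}
\begin{proof}
First let $J$ contain all rows, and suppose that $x\ne x^*$ is another
maximizer. Let $u$ be a variable of least depth $t$ on which the two differ.
Exchanging their values on $T_u$ gives two feasible points whose objective
values sum to $2\eta(x^*)$, so both are maximizers. But the exchange alters
the sum over depth $t$ by $\pm(x_u-x^*_u)\ne0$, a contradiction.

For general $J$, suppose that $x\ne x^*$ satisfies the alive rows and
$\eta(x)\ge\eta(x^*)$. Then $x^*+\varepsilon(x-x^*)$ satisfies all rows for
sufficiently small $\varepsilon>0$, which contradicts the first case. This
proves (a), and (b) follows by considering $x^*+g$. By (b), the polyhedron in
(c) is pointed and $\eta$ decreases along its rays, so some vertex is optimal.
The distance bound follows from Lemma~\ref{lem:sens} and (a).
\end{proof}

\subsection{Summarizing Subtrees}

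We keep two summaries of each subtree. The first records what its rows imply
about the ancestors when they are read as equations. The second records its
contribution to the objective.

\paragraph{Equations and groups}
Each node $v$ stores a set $E_v$ of equations over $\anc(v)$ with distinct
left-hand sides. The set of these left-hand sides is the \emph{type} of $v$,
and $\beta_v(\alpha)$ denotes the right-hand side that belongs to $\alpha$.
The children of a variable are divided into \emph{groups}, one for each
possible type. Groups may be empty, and each non-empty group has an arbitrary
member as its \emph{representative}.

For a row $j$, the set $E_j$ consists of the equation $A_jx=b_j$. For a
variable $u$ we define three sets.
\begin{itemize}
\item $F_u$ is the union of the sets $E_v$ over the representatives $v$ of the
groups at $u$.
\item $F'_u$ consists of all $(\alpha,\beta)\in F_u$ with $\alpha_u=0$ and all
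combinations $\alpha'_u(\alpha,\beta)-\alpha_u(\alpha',\beta')$ of two members
of $F_u$.
\item $E_u$ contains one equation of $F'_u$ for each left-hand side that
occurs in $F'_u$.
\end{itemize}
Let $u$ have depth $t$. As in (E2), each member of $F_u$, or of $E_v$ for a
child $v$ of $u$, is an integer combination of alive rows from the respective
subtree. The absolute values of the multipliers sum to at most $\Delta_t/a$,
so the coefficients are bounded by $\Delta_t$. For $F'_u$ the same holds with
$\Delta_{t-1}$. By \eqref{eq:const}, a type has at most $Q$ elements and a
variable has at most $2^Q$ groups. If $\sigma(v)$ denotes the largest
$\sigma_j$ of an alive row in $T_v$, then
\begin{equation}\label{eq:err}
x^*\text{ satisfies $E_v$, and for a variable $v$ also $F_v$ and $F'_v$,
within }Q\sigma(v).
\end{equation}

\paragraph{Alarms}
The \emph{defect} $\delta_u$ of a variable $u$ is the least integer
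$\delta\ge0$ such that some real point satisfies all of $F'_u$ within
$\delta$. Rows have defect $0$.

Each group has a \emph{center} $c$, which assigns an integer $c(\alpha)$ to
each $\alpha$ in its type. All centers are initially zero. To \emph{recenter}
a non-empty group is to set each $c(\alpha)$ to the lower median of the values
$\beta_v(\alpha)$ of its members. Centers change in no other way. The
\emph{deviation} of a member $v$ is $\max_\alpha|\beta_v(\alpha)-c(\alpha)|$,
and the root has deviation $0$.

The \emph{alarm} of a node is the larger of its defect and its deviation. We
write $\omega$ for the current largest alarm. A node is \emph{$\rho$-calm} if
its own defect and the alarms of all its proper descendants are at
most $\rho$.

\begin{LEM}\label{lem:extend}
For every variable $u$, the set $F_u$ contains an equation with
$\alpha_u\ne0$. Fix one and call it the \emph{pivot} of $u$. Let $v$ be a
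$\rho$-calm node and let $p\in\R^{\anc(v)}$ satisfy $E_v$ within
$\varepsilon$. Extend $p$ top-down to the variables of $T_v$ by solving their
pivots exactly. Then $|A_jp-b_j|\le\varepsilon+4k\rho$ for all alive rows $j$
in $T_v$.
\end{LEM}
\begin{proof}
Suppose that a point $p$ satisfies exactly an equation $(\alpha,\beta)\in F_u$
with $\alpha_u\ne0$. For any $(\alpha',\beta')\in F_u$, the combination of the
two in $F'_u$ has error $|\alpha_u||\alpha'p-\beta'|\ge|\alpha'p-\beta'|$ at
$p$. Hence
\begin{equation}\label{eq:pivot}
\text{if $p$ satisfies $F'_u$ within $\varepsilon'$, then it satisfies $F_u$
within $\varepsilon'$.}
\end{equation}
The same holds when all right-hand sides are replaced by zero.

We prove bottom-up that pivots exist, together with the following statement:
if $\alpha p=0$ for all $\alpha$ in the type of $v$, then $p$ extends to $T_v$
so that $A_jp=0$ for all alive rows $j$ in $T_v$. This is trivial for rows.
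Suppose that it holds for the children of $u$. The left-hand sides of $F_u$
are exactly the elements of their types. If $u$ had no pivot, we could
therefore extend the vector $\one_u$ on $\pth(u)$ into the subtree of every
child. Padding with zeros would give a non-zero vector in the kernel of $A_J$,
contrary to Lemma~\ref{lem:alive}(b). So a pivot exists, and the statement for
$u$ follows from the homogeneous form of \eqref{eq:pivot}.

Now let $u$ be a $\rho$-calm variable and let $p$ satisfy $E_u$ within
$\varepsilon$. Since $\delta_u\le\rho$, two equations of $F'_u$ with the same
left-hand side have right-hand sides at most $2\rho$ apart. So $p$ satisfies
$F'_u$ within $\varepsilon+2\rho$. After solving the pivot it satisfies $F_u$
within $\varepsilon+2\rho$, by \eqref{eq:pivot}. Each child $v$ and the
representative of its group have deviation at most $\rho$, so $p$ satisfies
$E_v$ within $\varepsilon+4\rho$. The children are $\rho$-calm, and every row
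is reached after at most $k$ such steps.
\end{proof}

The next lemma has two uses. Part (a) lets us skip scales at which no alarm is
large, and part (b) locates $x^*$ up to the current scale.

\begin{LEM}\label{lem:locate}
\begin{enumerate}
\item[(a)] Every alive row has $\sigma_j\le2Q^4\omega$.
\item[(b)] Let $\tau\ge1$ and suppose that $\sigma_j\le Q^6\tau$ for all alive
rows. Let $U$ be a set of variables that is closed under taking ancestors.
Define $z\in\Z^U$ top-down by solving each pivot and rounding down. Then
$|z_u-x^*_u|\le2Q^8\tau$ for all $u\in U$.
\end{enumerate}
\end{LEM}
\begin{proof}
(a) The root is $\omega$-calm, and its equations have the form $0=\beta$ with
$|\beta|\le\omega$. Lemma~\ref{lem:extend} gives a point $p$ with
$\|A_Jp-b_J\|\le(4k+1)\omega\le2Q\omega$. By Lemma~\ref{lem:alive}(b), $p$
maximizes $\eta$ subject to $A_Jx\le A_Jp$. So $\|p-x^*\|\le2Q^2\omega$ by
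Lemma~\ref{lem:alive}(c), and $\sigma_j\le2Q\omega+Q^3\omega\le2Q^4\omega$.

(b) By \eqref{eq:err}, $x^*$ satisfies every pivot within $Q^7\tau$. For $u$
of depth $t$ this gives
\[
|z_u-x^*_u|\le1+Q^7\tau+\Delta_t\sum_{w\in\anc(u)}|z_w-x^*_w|.
\]
Apply Observation~\ref{obs:growth} with $\varepsilon=2Q^7\tau$.
\end{proof}

\paragraph{Tables}
Let $\Omega$ be the set of integers of absolute value at most $Q^{11}M$. For a
node $v$ and $\xi\in\Omega^{\anc(v)}$, consider the extensions $g$ of $\xi$ to
the variables of $T_v$, with values in $\Omega$, such that
\[
A_jg\le3QM\quad\text{for all alive rows $j$ in }T_v.
\]
Let $\varphi_v(\xi)$ be the maximum of $\sum_w g_w\eta(\one_w)$ over these
extensions, where $w$ ranges over the variables of $T_v$. It is $-\infty$ if
there is no such extension. Note that $b$ does not occur in this definition.

For a row, $\varphi_j(\xi)$ is $0$ or $-\infty$. For a group $G$ put
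$\Phi_G=\sum_{v\in G}\varphi_v$. Then every variable $u$ satisfies
\[
\varphi_u(\xi)=\max_{\gamma\in\Omega}
\Bigl(\gamma\,\eta(\one_u)+\sum_{G\text{ at }u}\Phi_G(\xi,\gamma)\Bigr).
\]
We store these tables, together with a maximizer $\gamma_u(\xi)$ for each
finite entry. An entry of $\Phi_G$ is stored as the sum of its finite terms
and the number of its infinite terms, so that terms can also be subtracted.

A row $j$ is \emph{marked at $\xi$} if $3QM-A_j\xi>Q^4M$. A variable $u$ is
\emph{marked at $\xi$} if $\varphi_u(\xi)$ is finite and some child of $u$ is
marked at $(\xi,\gamma_u(\xi))$. Each group keeps a doubly linked list of its
members and, for every argument, a doubly linked list of the members marked
there. Nodes keep pointers to their list entries.

\begin{LEM}\label{lem:update}
All of this data can be built in linear time. It can be updated in small time
after the deletion of a row, and at most $k$ remaining nodes then change their
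group or alarm. Recentering a group takes small time per member.
\end{LEM}
\begin{proof}
The data of a variable $u$ is determined by the representatives of its groups,
the tables $\Phi_G$, and which lists are empty. This input has small size, and
the equations, tables and marks of $u$ are computed from it directly.

To find $\delta_u$, write down the inequalities
$\pm(\alpha p-\beta)\le\delta$ for $F'_u$, and keep the strongest one for each
$\alpha$ and each sign. Eliminate $p$ from these at most $2Q$ inequalities.
This leaves $Q^{\Oh(2^k)}$ inequalities $\lambda\delta\ge\beta'$ with integers
$1\le\lambda\le Q^{\Oh(2^k)}$, and $\delta_u$ is obtained by rounded
divisions.

Inserting a node into a group or removing it also takes small time. So
everything can be built bottom-up in linear time. After a deletion only the at
most $k$ ancestors of the row are recomputed, again bottom-up. Recentering
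uses linear-time selection~\cite{BFPRT}, and it affects only the center and
the alarms of the members.
\end{proof}

\subsection{A Single Scale}

Fix an integer $\tau\ge1$, and call a node \emph{loud} if its alarm exceeds
$\tau$. The point of the next lemma is that its running time does not depend
on the size of the instance.

\begin{LEM}\label{lem:phase}
Suppose that $\sigma_j\le Q^6\tau$ for all alive rows, and that we are given
the set $Y\ne\emptyset$ of loud nodes. Then one can compute a set
$D\subseteq J$ in time $2^{\Oh(Q)}(|Y|+|D|)$ such that $\sigma_j>0$ for all
$j\in D$ and $\sigma_j\le2Q^4\tau$ for all $j\in J\setminus D$.
\end{LEM}
\begin{proof}
We construct a perturbed program, solve it with the tables, and let $D$ be the
set of rows that are very slack at its optimum.

\medskip\noindent\emph{Pieces.}
Call a variable \emph{active} if its subtree contains a loud node. The root is
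active, and there are at most $k|Y|$ active variables. At each active variable
$u$ we divide the children that are not active variables into \emph{pieces}.
Every loud row forms a piece of its own. In every group, the members that are
neither loud nor active form one piece, if there are any.

Every alive row and every inactive variable lies in the subtree of exactly one
member of exactly one piece $P$, and we say that it \emph{belongs to} $P$. All
members of a piece are $\tau$-calm and have the same type. Their values
$\beta_v(\alpha)$ differ by at most $2\tau$.

We do not list the members of a piece. We obtain
$\Phi_P=\sum_{v\in P}\varphi_v$ from $\Phi_G$ by subtracting the tables of the
loud or active members of $G$. We find one member of $P$ by scanning the list
of $G$ past those members. For a loud row both tasks are trivial. In total
this takes time $2^{\Oh(Q)}|Y|$.

\medskip\noindent\emph{Anchors.}
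Compute $z$ on the active variables by Lemma~\ref{lem:locate}(b). Let $P$ be a
piece at a variable $u$ of depth $t$, and let $v$ be the member found above.
We claim that there is $q_P\in\Z^{\pth(u)}$ such that
\begin{equation}\label{eq:anchor}
\|q_P\|\le3Q^8\quad\text{and}\quad
p_P:=z|_{\pth(u)}+\tau q_P\text{ satisfies $E_v$ within }Q\tau.
\end{equation}
Indeed, some point satisfies $E_v$ within $\tau$, because $v$ is a non-zero
row or a variable with $\delta_v\le\tau$. By \eqref{eq:err}, $x^*$ violates
the inequalities expressing this by at most $Q^7\tau$. Apply
Lemma~\ref{lem:hoffman} to them, with the path $\pth(u)$ in place of $T$ and
$\Delta_t$ in place of $a$. The constant of that lemma is then
$(2\Delta_t)^{2^t}=Q$. We get a point $p$ at distance at most $Q^8\tau$ from
$x^*|_{\pth(u)}$ that satisfies $E_v$ within $\tau$. Let $q_P$ be
$(p-z|_{\pth(u)})/\tau$ rounded to a nearest integer vector. Then
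$\|q_P\|\le3Q^8$, and rounding adds at most $t\Delta_t\tau/2\le Q\tau/4$ to
each error. This proves the claim. The algorithm finds some $q_P$ satisfying
\eqref{eq:anchor} by exhaustive search, in small time.

\medskip\noindent\emph{The perturbed program.}
This step is needed only for the analysis. Extend $p_P$ to all variables that
belong to $P$ as in Lemma~\ref{lem:extend}. The point $p_P$ satisfies the
equations of every member within $(Q+2)\tau$. So every row $j$ that belongs to
$P$ has
\[
|A_jp_P-b_j|\le(Q+2+4k)\tau\le3Q\tau.
\]
Put $b'_j=A_jp_P+3Q\tau$. Then $b_j\le b'_j\le b_j+6Q\tau$. In particular
$A_Jx\le b'$ is feasible, and by Lemma~\ref{lem:alive}(c) every maximizer $x'$
of $\eta$ over this system satisfies
\begin{equation}\label{eq:close}
\|x'-x^*\|\le6Q^2\tau.
\end{equation}

For an inactive variable $w$ that belongs to $P$, define $z_w=(p_P)_w$. On
$\pth(u)$ the point $p_P$ is at distance at most $5Q^8\tau$ from $x^*$. Below
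$u$ it solves exactly the pivots, which $x^*$ satisfies within $Q^7\tau$.
Observation~\ref{obs:growth} with $\varepsilon=5Q^8\tau$ therefore gives
$\|z-x^*\|\le5Q^9\tau$.

Pad $q_P$ with zeros. Then $A_jp_P=A_jz+\tau A_jq_P$ for every row $j$ that
belongs to $P$. The substitution $x=z+(\tau/M)g$ thus turns $A_Jx\le b'$ into
\begin{equation}\label{eq:scaled}
A_j(g-Mq_P)\le3QM\qquad
\text{for every piece $P$ and every row $j$ that belongs to }P,
\end{equation}
and maximizing $\eta(x)$ becomes maximizing $\eta(g)$. The system
\eqref{eq:scaled} has the matrix $A_J$, and its right-hand sides are multiples
of $M$. By Lemmas~\ref{lem:alive}(c) and~\ref{lem:integral}, its maximum over
the reals is attained at an integral point $\hat g$. By \eqref{eq:close},
both $\hat g$ and all vectors $\hat g-Mq_P$ have norm at most
$(5Q^9+6Q^2+3Q^8)M\le Q^{11}M$.

\medskip\noindent\emph{Solving the perturbed program.}
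The algorithm maximizes
\begin{equation}\label{eq:dp}
\sum_{u\text{ active}}\Bigl(g_u\,\eta(\one_u)
+\sum_{P\text{ at }u}\Phi_P\bigl(g|_{\pth(u)}-Mq_P\bigr)\Bigr)
\end{equation}
over all assignments $g$ of values in $\Omega$ to the active variables.
Arguments outside a table give $-\infty$. Each term depends only on a path
from the root, so the dynamic program of Proposition~\ref{pro:dp}, run on the
active variables, takes time $2^{\Oh(Q)}|Y|$.

Following the stored maximizers $\gamma_w$ extends any assignment of finite
value to a solution of \eqref{eq:scaled} whose objective value is
\eqref{eq:dp}. Conversely, by the norm bounds above, the restriction of
$\hat g$ has value at least $\eta(\hat g)$. Hence the extension $g$ of the
computed assignment is a real optimum of \eqref{eq:scaled}, and
$x'=z+(\tau/M)g$ satisfies \eqref{eq:close}. The algorithm does not write down
this extension.

\medskip\noindent\emph{The set $D$.}
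For a row $j$ that belongs to $P$, let
\[
\sigma'_j=b'_j-A_jx'=\frac{\tau}{M}\bigl(3QM-A_j(g-Mq_P)\bigr).
\]
By \eqref{eq:close}, $|\sigma'_j-\sigma_j|\le6Q\tau+3Q^3\tau\le Q^4\tau$. So
the set $D=\{j\in J:\sigma'_j>Q^4\tau\}$ has both required properties.

By the definition of marks, a member of a piece $P$ at $u$ has a row of $D$ in
its subtree exactly if it is marked at $g|_{\pth(u)}-Mq_P$. We test loud rows
directly. For the other pieces we read the marked members off the list of the
group, skipping loud and active ones. From each marked variable we descend
using its stored maximizer and the lists of its groups. Every node visited in
this way lies on the path to a row of $D$ and costs small time. So $D$ is
listed in time $2^{\Oh(Q)}(|Y|+|D|)$.
\end{proof}

\subsection{Combining the Scales}

The algorithm builds the data of Lemma~\ref{lem:update} and sets
$\rho=\omega$. While $\rho\ge2$, it performs the following \emph{phase}.
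\begin{enumerate}
\item Set $\tau=\lfloor\rho/2\rfloor$ and list the set $Y$ of loud nodes.
\item Compute $D$ by Lemma~\ref{lem:phase}.
\item Recenter every group that has a member of deviation more than
$2Q^7\tau$. All such members are in $Y$.
\item Delete the rows of $D$. Then set $\rho=\min(\tau,\omega)$.
\end{enumerate}

\begin{LEM}\label{lem:inv}
Only rows with $\sigma_j>0$ are deleted. At the start of each phase,
$Y\ne\emptyset$ and all alive rows have $\sigma_j\le Q^6\tau$. At termination
all alive rows have $\sigma_j\le Q^6$.
\end{LEM}
\begin{proof}
We claim that between phases $\rho\le\omega$ and all alive rows have
$\sigma_j\le2Q^4\rho$. Initially this is Lemma~\ref{lem:locate}(a). If it
holds before a phase, then $\omega>\tau$ and $\rho\le3\tau$. So
$Y\neq\emptyset$ and $\sigma_j\le6Q^4\tau\le Q^6\tau$, and
Lemma~\ref{lem:phase} applies. That lemma and Lemma~\ref{lem:locate}(a)
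restore the claim in step~4. At termination $\rho\le1$.
\end{proof}

The following lemma is the reason why the total time is linear.

\begin{LEM}\label{lem:amort}
The sum of $|Y|$ over all phases is $2^{\Oh(Q)}N$. So is the sum of the group
sizes over all recenterings.
\end{LEM}
\begin{proof}
The recenterings of a group cut its history into \emph{epochs}. During an
epoch the center $c$ is fixed, and so is its \emph{error}
$e=\max_\alpha|c(\alpha)-\alpha x^*|$. The \emph{founders} of an epoch are the
members present at the recentering that starts it. The first epoch has none.
The \emph{size} of an epoch is the number of nodes that are members at some
time during it. By \eqref{eq:err} and Lemma~\ref{lem:inv}, in steps 1--3 of a
phase with scale $\tau$ every member $v$ satisfies
\begin{equation}\label{eq:member}
|\beta_v(\alpha)-\alpha x^*|\le Q\sigma(v)\le Q^7\tau
\quad\text{for all $\alpha$ in its type.}
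\end{equation}

\medskip\noindent\emph{Counting founders.}
Consider an epoch of a group at $u$ that starts with a recentering and ends
with another one, in a phase with scale $\tau$. Some member then has deviation
more than $2Q^7\tau$, so $e>Q^7\tau$ by \eqref{eq:member}. Take $\alpha$ with
$|c(\alpha)-\alpha x^*|=e$. Since $c(\alpha)$ was a median, at least half of
the founders $v$ had $|\beta_v(\alpha)-\alpha x^*|\ge e$ when the epoch
started. By \eqref{eq:err}, each of them then had an alive row with
$\sigma_j>Q^6\tau$ in its subtree. These rows are distinct, and by
Lemma~\ref{lem:inv} they were all deleted during the epoch. So the number of
founders is at most twice the number of rows of $T_u$ deleted during the
epoch.

A deletion is counted in this way by at most $k2^Q$ groups, and by one epoch
of each. The last epochs of all groups have at most $2^QN$ founders together.
Hence there are $2^{\Oh(Q)}N$ founders in total, which proves the second
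statement. Nodes enter groups at most $N+km$ times, including the
initialization. So the total size of all epochs is also $2^{\Oh(Q)}N$.

\medskip\noindent\emph{Counting loud nodes.}
The scale at least halves from one phase to the next. Let $v$ be loud in a
phase with scale $\tau$.

Suppose first that $\sigma(v)>\tau/(2Q)$. Then $T_v$ contains a row $j$ with
$\sigma_j/Q^6\le\tau<2Q\sigma_j$. A fixed row satisfies these inequalities in
$\Oh(\log Q)$ phases and lies in at most $k+1$ subtrees. So this case occurs
$\Oh(km\log Q)$ times.

Suppose now that $\sigma(v)\le\tau/(2Q)$. Then $\delta_v\le\tau$ by
\eqref{eq:err}, so the deviation of $v$ exceeds $\tau$. By the first
inequality of \eqref{eq:member}, the current epoch of its group has error
$e>\tau/2$. If $e>3Q^7\tau$, then the deviation of $v$ exceeds $2Q^7\tau$, and
the epoch ends in this phase. Otherwise $e/(3Q^7)\le\tau<2e$. Thus each epoch
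gives rise to this case in $\Oh(\log Q)$ phases, and in each of them for at
most as many nodes as its size. Summing over all epochs gives $2^{\Oh(Q)}N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $T$ by Proposition~\ref{pro:td} and apply Lemma~\ref{lem:prep}. If the
relaxation is infeasible, we are done. If there is an integral $g$ with
$Ag\le0$ and $s^Tg>0$, the program is unbounded or infeasible. In that case we
replace $s$ by $0$ and continue, in order to find out which.

Run the phases. By Lemma~\ref{lem:inv} we may then apply
Lemma~\ref{lem:locate}(b) with $\tau=1$ to all variables. This gives
$z\in\Z^n$ with $\|z-x^*\|\le2Q^8$. By Lemma~\ref{lem:prox}, the original
program is infeasible or has an optimum at distance at most $QM+2Q^8$ from
$z$. Proposition~\ref{pro:dp} completes the solution.

Right-hand sides of stored equations are combinations of entries of $b$ with
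small multipliers, and centers are zero or copies of such values. So these
numbers, the alarms, the scales and the coordinates of $z$ are at most
$2^{\Oh(Q)}(1+\|b\|)$ in absolute value. Table entries are at most
$2^{\Oh(Q)}N(1+\|s\|)$. Every multiplication has a small factor and every
division has a small divisor. This gives the claimed bit length, and each
arithmetic operation takes small time on the word RAM.

It remains to find $\omega$ and $Y$ in each phase. For this we keep all nodes
in a priority queue ordered by alarm, and we list $Y$ by removing maxima and
reinserting them. Every phase has a loud node. So by Lemmas~\ref{lem:update},
\ref{lem:phase} and~\ref{lem:amort}, the algorithm takes linear time plus
$2^{\Oh(Q)}N$ insertions, deletions and maximum queries. A balanced search
tree gives the bound for the arithmetic model.

On the word RAM we use as keys the alarms rounded up to powers of two, leaving
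zero unchanged, and we let $\omega$ be the largest key. This can only increase
$\omega$, so Lemma~\ref{lem:locate}(a) remains true. Every scale $\tau$ is now
a power of two, so a key exceeds $\tau$ exactly if the alarm does. The
analysis is therefore unchanged. For word size $\mathsf w$ there are
$\Oh(Q+\mathsf w)$ possible keys. We keep a doubly linked list for each key,
and a bit vector of $\Oh(Q)$ words that indicates the non-empty lists.
Rounding an alarm and finding the largest key are both leading-bit
computations. Hence each queue operation takes small time.
\end{proof}

\begin{COR}\label{cor:mixed}
The bounds of Theorem~\ref{thm:main} also hold if only a given subset of the
variables, possibly empty, is required to be integral.
\end{COR}
\begin{proof}
A feasible mixed-integer program with rational data and bounded objective has
an optimum~\cite{Mey}, and its set of optima is closed. The proof of
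Lemma~\ref{lem:prox} only subtracts an integral vector from $y$, so it applies
unchanged. Hence, if there is an optimum, there is one in the box of radius
$QM+2Q^8$ around $z$. Fix its integer variables. What remains within the box
is a polytope with integral right-hand sides whose matrix fits $T$. By
Lemma~\ref{lem:integral}, its vertices lie in $\frac1M\Z^n$. So it suffices to
run the final dynamic program with step $1/M$ on the continuous variables.
\end{proof}

\section{A Matching Lower Bound}

Linear dependence on $N$ cannot be improved, so we turn to the parameters.
That a triple-exponential dependence on $k$ is necessary was proved
in~\cite{HKKLL}, building on~\cite{JKL}. We include a short reduction in order
to compare the constants with Theorem~\ref{thm:main}. It combines the encoding
by prime residues from~\cite{GO} with the replacement of large coefficients by
paths from~\cite{KPW,HKKLL}.

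\begin{THE}\label{thm:lower}
Fix $a\ge1$. Unless ETH fails, no algorithm decides the feasibility of ILP
instances $I$ with primal treedepth $k$ and matrix entries bounded by $a$ in
time $2^{\Oh((2a)^{2^{k-6}})}\cdot|I|^{\Oh(1)}$.
\end{THE}
\begin{proof}
Take a \textsc{3-Sat} formula with $\nu$ variables in which no clause repeats
a variable. Let $p_1<\dots<p_\nu$ be the first $\nu$ primes, so that
$p_\nu=\Oh(\nu\log\nu)$. An integer variable $x$ encodes the assignment that
gives the $i$-th variable the value $x\bmod p_i$. We impose the following
conditions, each with its own fresh integer variable $q$.
\begin{itemize}
\item For each $i$ we require $0\le x-p_iq\le1$.
\item For each clause, let $\pi$ be the product of the primes of its
variables. Let $r$ be the residue modulo $\pi$ that encodes its falsifying
assignment. We require $r+1\le x-\pi q\le r+\pi-1$.
\end{itemize}
By the Chinese Remainder Theorem, the conditions can be met exactly if the
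formula is satisfiable.

Each condition contains one product $\pi q$ with $\pi\le p_\nu^3$. Let
$B=\max(a,2)$, and let $h$ be least with $B^{2^h-1}>p_\nu^3$. Then
$B^{2^h}\le(Bp_\nu^3)^2$. Write $\pi$ in base $B$ with digits
$d_1,\dots,d_{2^h-1}$, most significant first. Introduce fresh variables with
$y_1=d_1q$ and $y_{i+1}=By_i+d_{i+1}q$, and replace $\pi q$ by $y_{2^h-1}$.
The resulting instance has polynomial size. After removing $x$, and then $q$
from each component, its primal graph consists of paths on $2^h-1$ vertices.
These have treedepth $h$, so $k\le h+2$.

If $a=1$, we also replace $2y_i$ by $y_i+y'_i$ and require $y'_i=y_i$. The
neighbors of $y'_i$ are pairwise adjacent, so $y'_i$ can be attached to the
decomposition as a leaf, and $k\le h+3$.

In both cases $(2a)^{2^k}\le B^{2^{h+3}}$. Therefore
\[
(2a)^{2^{k-6}}\le B^{2^{h-3}}\le(Bp_\nu^3)^{1/4}=o(\nu),
\]
and the assumed algorithm would solve \textsc{3-Sat} in time $2^{o(\nu)}$.
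\end{proof}

\section{Concluding Notes}

ILP with bounded primal treedepth and bounded matrix entries can be solved in
linear time for all right-hand sides and linear objectives. Under ETH, the
dependence on the parameters is optimal up to an additive constant in the
treedepth. That dependence is triple-exponential, so the algorithm is of
theoretical interest only.

Two questions remain open. In the arithmetic model we still lose a factor of
$\log N$, which comes only from ordering the alarms, and we do not know
whether it can be avoided. It would also be interesting to obtain linear time
for bounded dual treedepth, where the neighborhood of a fractional optimum can
no longer be searched as in Proposition~\ref{pro:dp}.

\end{document}
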